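\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NI}{\mathbb{N}_0}
\newcommand{\PP}{\mathbb{P}}
\title{Weierstrass semigroups on double covers\\ of curves of genus four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic $0$, we prove that a numerical semigroup with exactly four even gaps occurs at a ramification point of a double cover if and only if its genus is at least $8$. This determines all Weierstrass semigroups of ramification points on double covers of genus four curves, with no restriction on the genus of the cover. We also show that every numerical semigroup with five even gaps and genus at least $15$ occurs in this way, apart from one explicit family.

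\vspace{2mm}\noindent
{\bf 2020 Mathematics Subject Classification:} 14H55, 14H30, 14H45\\
{\bf Key words:} Weierstrass semigroup, Double cover, Curves of genus $4$ and $5$
\end{abstract}

\section{Introduction}

A {\it numerical semigroup} is an additively closed set $H$ of non-negative integers which contains $0$ and has finite complement in $\NI$. The elements of the complement are the {\it gaps}, and their number is the {\it genus} $g(H)$. We write $\la a_1,\ldots,a_e\ra$ for the monoid generated by $a_1,\ldots,a_e$. Curves are smooth, projective and irreducible over an algebraically closed field $k$ of characteristic $0$. For a point $P$ of a curve $C$, the pole orders at $P$ of the functions regular on $C\setminus\{P\}$ form the {\it Weierstrass semigroup} $H(P)$, whose genus is that of $C$.

A numerical semigroup $\tH$ is {\it of double covering type} if $\tH=H(\tP)$ for a ramification point $\tP$ of some double covering $\pi:\tC\to C$. Put $d_2(\tH)=\{h\in\NI\mid 2h\in\tH\}$. For such a covering $d_2(\tH)=H(\pi(\tP))$, so the Riemann--Hurwitz formula gives the necessary condition
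\begin{equation}\label{RH}
g(\tH)\geqq 2g(d_2(\tH)).
\end{equation}
For base curves of genus at most $2$, the classification of these semigroups was completed by Harui, Komeda and Ohbuchi \cite{HKO}. For base curves of genus $3$, Komeda \cite{K1} settled the range $g(\tH)\geqq 9$, and Harui and Komeda \cite{HK} treated the genera $8$, $7$ and $6$. For base curves of genus $4$, Kim and Komeda \cite{KK} proved that $\tH$ is of double covering type whenever $g(\tH)\geqq 12$. Recently Eisenbud and Schreyer \cite{ES} showed, with computer assistance, that all numerical semigroups of genus at most $12$ are Weierstrass semigroups. Their theorem does not provide an involution of the pointed curve.

We show that in genus four the condition (\ref{RH}) is the only obstruction.

\vskip3mm
{\bf Main Theorem.} {\it A numerical semigroup $\tH$ with $g(d_2(\tH))=4$ is of double covering type if and only if $g(\tH)\geqq 8$.}
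\vskip3mm

For base curves of genus at least $5$ there are further obstructions, found by Komeda \cite{K2}. In genus five we determine all of them in the range $g(\tH)\geqq 3g(d_2(\tH))$, which is the range considered in \cite{K1} and \cite{KK}.

\begin{theorem}\label{five}
Let $g(d_2(\tH))=5$ and $g(\tH)\geqq 15$. Then $\tH$ fails to be of double covering type if and only if $\tH=\la 8,12,18,22,n,n+4\ra$ for an odd integer $n\geqq 13$.
\end{theorem}

The exceptional family goes back to \cite{K2}; the new assertion is that there are no other exceptions. The range $10\leqq g(\tH)\leqq 14$ over curves of genus five is not settled here.

As in \cite{K1} and \cite{KK}, a covering is obtained from a reduced member of a linear system $|nP-2Q|$. Over a curve of genus four this system is very ample if $g(\tH)\geqq 12$. If $g(\tH)=8$ or $9$, it has degree $1$ or $3$ and is usually empty, so $C$, $P$ and $Q$ have to be chosen together. We construct a few special solutions and deform them. The deformation argument adapts the idea of dimensionally proper Weierstrass points, due to Eisenbud and Harris \cite{EH}.

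Section 2 contains the general tools. Sections 3 to 6 go through the seven numerical semigroups of genus $4$; Theorems \ref{t29}, \ref{t35}, \ref{t378}, \ref{t4} and \ref{tord} together with (\ref{RH}) give Main Theorem. The proofs cover all $g(\tH)\geqq 8$ and do not use the result of \cite{KK}. Theorem \ref{five} is proved in Section 7.

\section{General theory}

Throughout the paper $\tH$ is a numerical semigroup, $H=d_2(\tH)$ and $g=g(H)>0$. We denote by $G$ the set of gaps of $H$, by $F$ the largest gap, and by $n$ the least odd element of $\tH$. We put
$$X=\{l\in G\mid n+2l\in\tH\},\qquad r=\#X.$$
A {\it type} is a pair $(H,X)$ with $X\subseteq G$ and $X+H\subseteq X\cup H$. The following facts are immediate.

\begin{remark}\label{num}
The pair $(H,X)$ attached to $\tH$ is a type, and
$$\tH=2H\cup\bigl(n+2(H\cup X)\bigr),\qquad g(\tH)=2g+\frac{n-1}{2}-r,$$
where $2A=\{2a\mid a\in A\}$. Thus (\ref{RH}) is equivalent to $n>2r$. Moreover $n+l+l'\in H$ for all $l,l'\in X\cup\{0\}$; in particular $n\in H$.
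\end{remark}

Let $H(P)=H$, and let $D$ be an effective divisor on $C$ not containing $P$. Define
$$Y(D)=\{1+\mathrm{ord}_P\,\omega\mid 0\neq\omega\in H^0(K-D)\}\subseteq G,\qquad X(D)=G\setminus Y(D).$$
By the Riemann--Roch theorem $\#X(D)=\deg D+1-h^0(D)$, and for $l\geqq 0$
\begin{equation}\label{jump}
l\notin Y(D)\iff h^0(D+lP)>h^0(D+(l-1)P).
\end{equation}
A {\it triple} $(C,P,Q)$ consists of a pointed curve and an effective divisor $Q$ with $h^0(Q-P)=0$; equivalently, $h^0(Q)=1$ and $Q$ does not contain $P$. Its {\it type} is $(H(P),X(Q))$. An integer $j$ is {\it good} for the triple if
\begin{equation}\label{good}
jP\sim 2Q+B
\end{equation}
for some reduced divisor $B\geqq 0$ not containing $P$. We allow $Q$ to be non-reduced and to meet $B$.

The next criterion is essentially Theorem 2.2 of \cite{K1}, in the form given in Remark 1 of \cite{HKO}.

\begin{lemma}\label{crit}
The semigroup $\tH$ is of double covering type if and only if $n$ is good for some triple of type $(H,X)$.
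\end{lemma}

\begin{proof}
Suppose that $(f)=2Q+B-nP$, where $Q$ and $B$ are effective and do not contain $P$, and $B$ is reduced. The covering with function field $k(C)(\sqrt f)$ has a ramification point $\tP$ over $P$. A function $u+v\sqrt f$ with $u,v\in k(C)$ is regular outside $\tP$ if and only if both summands are, that is, $(u)\geqq 0$ and $(v)+Q\geqq 0$ outside $P$. Hence $H(\tP)$ consists of $2H(P)$ and the numbers $n+2l$ with $h^0(Q+lP)>h^0(Q+(l-1)P)$. Its least odd element is $n$ exactly when $h^0(Q-P)=0$, and then (\ref{jump}) shows that its type is $(H(P),X(Q))$.

Conversely, every double covering with $H(\tP)=\tH$ has this form. Indeed, one takes for $\sqrt f$ the anti-invariant part of a function with polar divisor $n\tP$.
\end{proof}

\begin{lemma}\label{up}
Let $j$ be good, with $B$ as in $(\ref{good})$. Then $j+l$ is good for every $l\geqq 0$ outside $Y(B)$, and in particular for every $l\in H$.
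\end{lemma}

\begin{proof}
By (\ref{jump}), $P$ is not a base point of $|B+lP|$. So the fixed part is contained in $B$ and is reduced. By Bertini's theorem a general member is reduced and does not contain $P$.
\end{proof}

\begin{proposition}\label{easy}
Let $H$ be a Weierstrass semigroup and $n>2r$. Then $\tH$ is of double covering type in each of the following cases:\\
{\rm i)} $r=0$;\\
{\rm ii)} $r=g$;\\
{\rm iii)} $X=\{F\}$, and either $n\geqq 2g+1$ or $n$ is a prime larger than the least positive element of $H$.
\end{proposition}

\begin{proof}
Take $(C,P)$ with $H(P)=H$. For i), apply Lemma \ref{up} with $Q=B=0$.

ii) Choose a reduced divisor $B\geqq 0$ of degree $n-2g$ not containing $P$, and a divisor $M$ with $2M\sim(n-2)P-B$. Let $J$ be the Jacobian and $\Theta=\{\xi\in J\mid h^0(M+\xi)>0\}$. It is classical that a theta divisor cannot contain $J[2]$. To recall the reason, the decomposition of $[2]_*\mathcal O_J$ into $2$-torsion line bundles shows that the divisors $[2]^*(\Theta+\eta)$, $\eta\in J[2]$, span $|[2]^*\Theta|$. This system is a translate of $|4\Theta|$, so $0$ is not a base point. We may therefore choose $M$ with $h^0(M)=0$. A divisor $Q\in|M+P|$ then gives a triple with $X(Q)=G$ and $nP\sim 2Q+B$.

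iii) The system $|nP|$ has no base point and has dimension at least $2$. It is very ample or of prime degree, so it maps $C$ birationally onto its image. By biduality, a general tangent hyperplane is tangent at a single general point $Q$, with contact of order $2$, and it avoids any given finite set. It therefore cuts $2Q+B$ with $B$ as in (\ref{good}). The differential of order $F-1$ at $P$ does not vanish at a general $Q$, so $X(Q)=\{F\}$.
\end{proof}

We come to the main tool. Consider a family of triples $(C_t,P_t,Q_t)$ of genus $g$ with $\deg Q_t=r$, parametrized by an irreducible variety $T$. The type may vary with $t$. Let $z:T\to\mathbb A^s$ be a morphism. Denote by $W_j$ the set of pairs $(t,B)$ as in (\ref{good}), and by $W_j^0$ its subset where $z(t)=0$. Put
$$\delta_j=\dim T+j-2r-g-s.$$

\begin{theorem}\label{def}
Suppose that $W_j^0$ has a point at which its dimension is at most $\delta_j$. Let $\Sigma\subseteq\mathbb A^s$ be an irreducible locally closed set whose closure contains $0$. Then every $j'\geqq j$ is good for some triple of the family with $z(t)\in\Sigma$.
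\end{theorem}

\begin{proof}
Let $V_j$ be the set of all $(t,B)$ with $B\geqq 0$ and $jP_t\sim 2Q_t+B$. It lies in a relative symmetric product of dimension $\dim T+j-2r$, and it is the inverse image of the zero section of the relative Jacobian. Hence it is locally defined by $g$ equations. It contains $W_j$ as an open subset, and every component of $V_j^0=V_j\cap\{z=0\}$ has dimension at least $\delta_j$.

Let $p=(t,B)$ be the given point. We first show that the hypothesis passes from $j$ to $j+1$. Let $V$ be a component of $V_{j+1}^0$ through $(t,B+P_t)$. The condition that the divisor contain the marked point is locally one equation, and it cuts out a copy of $V_j^0$ in $V_{j+1}^0$. This copy has dimension at most $\delta_j$ at our point, while $\dim V\geqq\delta_j+1$. Therefore $\dim V=\delta_{j+1}$, and the divisor at a general point of $V$ does not contain the marked point. That divisor is reduced, because $B+P_t$ is. So a general point of $V$ satisfies the hypothesis for $j+1$.

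It remains to treat $j'=j$. The part of $W_j$ over $\overline\Sigma$ is cut out of $W_j\times\overline\Sigma$ by $s$ equations. So it has a component through $p$ of dimension at least $\delta_j+\dim\Sigma$. The fibre of this component over $0$ has dimension at most $\delta_j$ at $p$. Hence the component dominates $\overline\Sigma$, and its image meets $\Sigma$.
\end{proof}

We call $p$ the {\it starting point}. In applications we shrink $T$ to a suitable neighbourhood of the image of $p$ without further comment.

\begin{remark}\label{res}
For $g=4$ and $r=3$ the following family is convenient. Given a family of pointed curves over $U$, let $T$ parametrize its members $(C,P)$ together with points $N_1,N_2,N_3\in C$ such that $h^0(K-N_1-N_2-N_3-P)=0$. Let $Q$ be the unique member of $|K-N_1-N_2-N_3|$. Then $\dim T=\dim U+3$ and $Y(Q)=\{a+1\}$, where $a$ is the number of indices $i$ with $N_i=P$. We call this the {\it residual family}.
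\end{remark}

Starting points will often come from the next lemma.

\begin{lemma}\label{glue}
Let $\mathcal L$ be an ample line bundle on a smooth projective surface, and let $D=\sum D_i$ be a simple normal crossing divisor. Assume that $\mathcal L(-D)$ is globally generated and $H^1(\mathcal L(-D))=0$. Let $\Delta_i\in|\mathcal L|_{D_i}|$. Suppose that each point of $D_i\cap D_j$, $i\neq j$, occurs in both $\Delta_i$ and $\Delta_j$, with multiplicity one in at least one of them. We allow one exceptional node of $D$, which occurs in neither. Then there is a smooth curve $C\in|\mathcal L|$ with $C\cdot D_i=\Delta_i$ for all $i$. It can be taken to be a general member of a linear system without base points outside $D$.
\end{lemma}

\begin{proof}
Sections defining the $\Delta_i$ vanish at the non-exceptional nodes. After rescaling one of them they glue to a section on $D$, which extends to a section $\sigma$ of $\mathcal L$. Consider the system spanned by $\sigma$ and $H^0(\mathcal L(-D))$. Its base points are the points of the $\Delta_i$. If a base point is a smooth point of $D$, some member containing $D$ is smooth there. If it is a node, then $\{\sigma=0\}$ is smooth there. By Bertini's theorem a general member is smooth, and it is connected because $\mathcal L$ is ample.
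\end{proof}

We use this lemma on $\PP^1\times\PP^1$ and on the blow-up of $\PP^2$ at a point. On these surfaces every nef line bundle is globally generated and has $H^1=0$.

\vskip2mm
{\it In Sections 3 to 6 we have $g=4$ and assume $g(\tH)\geqq 8$.} Thus $n\in H$ and $n>2r$. Each $H$ will be seen to be a Weierstrass semigroup, so by Proposition \ref{easy} we may assume $1\leqq r\leqq 3$. By Lemma \ref{crit}, our task is to find a triple of type $(H,X)$ for which $n$ is good.

\section{Numerical semigroups $\tH$ with $d_2(\tH)=\la 2,9\ra$ or $\la 3,5\ra$}

The first case is due to Komeda and Ohbuchi \cite{KO}. We include a short proof.

\begin{theorem}\label{t29}
If $H=\la 2,9\ra$ and $g(\tH)\geqq 8$, then $\tH$ is of double covering type.
\end{theorem}

\begin{proof}
Here $n\geqq 9$, and $X$ is determined by $r$. Take general polynomials $q$ and $\beta$ of degrees $r$ and $9-2r$, and a general $c\in k$. On the curve $y^2=q(x)^2\beta(x)+c^2$, the function $y-c$ has divisor $2Q+B-9P$ with $B$ reduced. No two points of $Q$ are conjugate, so $h^0(Q)=1$. Thus $9$ is good, and Lemma \ref{up} gives all larger odd numbers.
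\end{proof}

\begin{theorem}\label{t35}
If $H=\la 3,5\ra$ and $g(\tH)\geqq 8$, then $\tH$ is of double covering type.
\end{theorem}

\begin{proof}
Let $C$ be the curve $y^3=x^5-1$ and $P$ its point at infinity. Then $K\sim 6P$. We identify the regular differentials with the span of $1,x,y,x^2$; as differentials these have orders $6,3,1,0$ at $P$. Let $A_i=(a_i,0)$, $1\leqq i\leqq 5$, be the zeros of $y$, and let $R=(0,-1)$. We have $3A_i\sim 3P$ and $5R\sim 5P$.

Let $r=1$, so that $X=\{7\}$. For $n=3$ take $Q=B=A_1$. For $n\geqq 5$ use Proposition \ref{easy} iii).

Let $X=\{4,7\}$, so that $n=5$ or $n\geqq 9$. For $n=5$ take $Q=2R$ and $B=R$. The differentials vanishing on $Q$ are spanned by $x^2$ and $y+1$, so $Y(Q)=\{1,2\}$. For $n\geqq 9$ take $Q=B=A_1+A_2$, so that $6$ is good. The differentials $(x-a_1)(x-a_2)$ and $y$ give $Y(Q)=Y(B)=\{1,2\}$, and Lemma \ref{up} applies.

Let $X=\{2,7\}$. Since $n+2\in H$, we have $n\geqq 9$. Take $Q=2A_1$; the differentials $(x-a_1)^2$ and $x-a_1$ give $Y(Q)=\{1,4\}$. The function $(x-a_1)y$ shows that $8$ is good, with $B=A_2+\cdots+A_5$. As $Y(B)=\{2\}$, all odd $n\geqq 9$ are good.

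Let $r=3$. Then $n\geqq 9$, and $G\setminus X$ is $\{2\}$ or $\{1\}$. Take the residual family of the single curve $(C,P)$, and let $z$ be a local parameter at $P$ evaluated at $N_1$. The starting point in $W_9^0$ is
$$(N_1,N_2,N_3)=(P,A_4,A_5),\qquad Q=B=A_1+A_2+A_3.$$
Here $h^0(Q)=1$, since only the multiples of $y$ vanish on $Q$. Near this point $B$ is therefore determined by the $N_i$. On $W_9^0$ we have $B+P\sim 2N_2+2N_3$. This is impossible for general $N_2,N_3$, because then $h^0(2N_2+2N_3)=1$. So the local dimension of $W_9^0$ is at most $1=\delta_9$. Theorem \ref{def}, applied to $\{z=0\}$ and to $\{z\neq 0\}$, gives both types.
\end{proof}

\section{Numerical semigroups $\tH$ with $d_2(\tH)=\la 3,7,8\ra$}

\begin{theorem}\label{t378}
If $H=\la 3,7,8\ra$ and $g(\tH)\geqq 8$, then $\tH$ is of double covering type.
\end{theorem}

\begin{proof}
For $c=(c_0,c_1)$ in a neighbourhood of $0\in\mathbb A^2$, the equation
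$$(x^2-1)w^3+(c_0+c_1x)w+x^3-2=0$$
defines a smooth curve $C_c\subset\PP^1\times\PP^1$ of genus $4$. Put $P=(\infty,\infty)$, $R_1=(1,\infty)$ and $R_2=(-1,\infty)$. Then $(x)_\infty=3P$ and $(w)_\infty=P+R_1+R_2$. There is a differential $\omega$ with divisor $4P+R_1+R_2$. The basis $\omega,w\omega,x\omega,xw\omega$ has orders $4,3,1,0$ at $P$, so $H(P)=H$.

Let $r=1$, so that $X=\{4\}$ or $\{5\}$, and $n=3$ or $n\geqq 7$. On $C_0$ we have $3R_1\sim 3P$ and $Y(R_1)=\{1,2,5\}$. So $Q=B=R_1$ and Lemma \ref{up} settle $X=\{4\}$. A zero $Q$ of $w$ on $C_0$ satisfies $3Q\sim 3P$ and $X(Q)=\{5\}$. This settles $X=\{5\}$ for $n=3$, and Proposition \ref{easy} iii) does so for $n\geqq 7$.

From now on $r\geqq 2$, and hence $n\geqq 7$. The equation gives
$$x^2-1=-(c_0+c_1x)w^{-2}-(x^3-2)w^{-3}.$$
Thus $f_\lambda=(x^2-1)(w-\lambda)$, $\lambda\in k$, has polar divisor $7P$ and vanishes on $R_1+R_2$. Up to scalars these are the only such functions, since $1,x,x^2,f_0$ is a basis of $H^0(7P)$. Moreover, $f_\lambda$ vanishes on $2R_1+2R_2$ if and only if $c=0$, and in that case
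\begin{equation}\label{fl}
(f_\lambda)_0=2R_1+2R_2+(w-\lambda)_0.
\end{equation}

Let $r=2$. Let $T$ parametrize $(c,Q_1,Q_2)$ near $(0,R_1,R_2)$, with $Q_i\in C_c$. Put $Q=Q_1+Q_2$ and $z_i=1/w(Q_i)$. By (\ref{fl}), $W_7^0$ is non-empty and is parametrized by $\lambda$. Its dimension is $1=\delta_7$. The three possible types occur as follows. If $z=0$, then $\omega$ and $x\omega$ vanish on $Q$, so $X(Q)=\{1,4\}$. If $z_1=z_2\neq 0$, then $(1-z_1w)\omega$ and $x(1-z_1w)\omega$ vanish on $Q$, so $X(Q)=\{2,5\}$. If $z_1\neq z_2$, then no non-zero combination of $\omega$ and $w\omega$ vanishes on $Q$, so $X(Q)=\{4,5\}$. Theorem \ref{def} applies to each of these three sets.

Let $r=3$. Choose a ramification point $A$ of $w$ on $C_0$. It is not a pole of $w$, so $x(A)\neq\pm1,\infty$. Let $T$ parametrize $(c,Q_2,Q_3)$ near $(0,R_2,A)$, with $Q=R_1+Q_2+Q_3$ and $z=1/w(Q_2)$. If $z=0$, only the multiples of $(x-x(Q_3))\omega$ vanish on $Q$. So we have a family of triples, and $X(Q)=\{1,4,5\}$ for $z=0$. A differential vanishing at $P$ and $R_1$ is a combination of $\omega$ and $x\omega$. If $z\neq0$, it cannot vanish at both $Q_2$ and $Q_3$, because $x(Q_2)\neq x(Q_3)$. Hence $X(Q)=\{2,4,5\}$ for $z\neq 0$. These are the two possible types. By (\ref{fl}), the points of $W_7^0$ are those for which $c=0$ and $Q_3$ is a ramification point of $w$. So $W_7^0$ is finite and non-empty. Since $\delta_7=0$, Theorem \ref{def} applies.
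\end{proof}

\section{Numerical semigroups $\tH$ with $d_2(\tH)=\la 4,5,6\ra$, $\la 4,5,7\ra$ or $\la 4,6,7,9\ra$}

We treat these three semigroups together. Their gap sets are $\{1,2,3,F\}$ with $F=7,6,5$ respectively. Remark \ref{num} leaves the following possibilities, where $i,j\in\{1,2,3\}$.
$$
\begin{array}{c|l|l}
F&X&n\\ \hline
7&\{7\},\ \{3,7\}&n=5\\
7&\{7\},\ \{i,7\},\ \{i,j,7\}&n\geqq 9\\
6&\{6\},\ \{3\},\ \{2,6\},\ \{3,6\}&n=5\\
6&\{6\},\ \{3\},\ \{i,6\},\ \{i,j,6\}&n\geqq 7\\
5&\{5\},\ \{3\},\ \{2\},\ \{i,5\},\ \{2,3\},\ \{i,j,5\}&n\geqq 7
\end{array}
$$

Fix a smooth quadric $S\subset\PP^3$, a smooth plane section $L$, and distinct points $P,R\in L$. Let $\ell_A$ and $\ell'_A$ be the lines of the two rulings through a point $A\in S$. A smooth curve $C\subset S$ of bidegree $(3,3)$ is a canonical curve of genus $4$. Its only pencils of degree $3$ are the distinct pencils $g^1_3$ and $h^1_3$ cut by the lines $\ell_A$ and $\ell_A'$, and their sum is $K$. Since $h^0(2g^1_3)=3$, every member of $|2g^1_3|$ is a sum of two members of $g^1_3$. If $C$ meets $L$ at $P$ with multiplicity $F-1$, then planes have contact orders $0,1,2,F-1$ with $C$ at $P$, so $H(P)=H$.

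Let $\tau$ be a coordinate on the first ruling which vanishes on $\ell_P$. It is a local parameter at $P$ on $L$ and on all the curves below. Let $U$ be the variety of smooth curves with $C\cdot L=4P+R+R'$ for some $R'$ with $\tau(R')\neq\infty$, and put $z_0(C)=\tau(R')$. Define also
$$U'=\{C\mid C\cdot L=5P+R\}=z_0^{-1}(0),\qquad U''=\{C\mid C\cdot L=6P\}.$$
These are open subsets of linear systems. By Lemma \ref{glue} they are non-empty and $\dim U'=\dim U-1$. The curves in $U\setminus U'$, $U'$ and $U''$ have $F=5$, $6$ and $7$ respectively.

\begin{lemma}\label{tang}
The curves of $U'$ with $C\cdot\ell_R\geqq 2R$ form a non-empty irreducible proper closed subset $U'_R$. A general member of $U'_R$, and also of $U''$, meets $\ell_P$ and $\ell'_P$ transversally. Each of $U'_R$ and $U''$ contains a curve with $C\cdot\ell_P=P+2N$ and $N\neq P$.
\end{lemma}

\begin{proof}
The condition defining $U'_R$ is linear. Apply Lemma \ref{glue} to $L+\ell_R+\ell_P$ and $L+\ell_R+\ell'_P$ for the assertions on $U'$, and to $L+\ell_P$ and $L+\ell'_P$ for those on $U''$. In these applications $R$ is simple in the divisor on $L$, and $P$ is simple in the divisor on the line through $P$. The only exceptional node is $\ell_R\cap\ell'_P$. Each transversality condition is thus open and non-empty, so both hold for a general member.
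\end{proof}

\begin{proposition}\label{r1}
If $r=1$, then $\tH$ is of double covering type.
\end{proposition}

\begin{proof}
The case $X=\{F\}$ is covered by Proposition \ref{easy} iii).

Let $X=\{3\}$. For $C\in U$, the only plane containing $2P+R$ is that of $L$, so $X(R)=\{3\}$. Let $L'$ be a general plane section through $R$, and let $B$ consist of three general points of $L'$. Lemma \ref{glue}, applied to $L+L'$, gives $C\in U'$ with $C\cdot L'=3R+B$. Then $5P\sim 2R+B$. The plane spanned by $B$ misses $P$, so $Y(B)=\{1\}$. Hence $5$ and all $n\geqq 7$ are good, which settles $F=6$. For $F=5$ take $T=U$, $Q=R$ and $z=z_0$. On the curve just constructed, $7P-2R\sim B+2P$ is non-special of degree $5$. So near this curve $W_7^0$ has dimension at most $\dim U'+1=\delta_7$. Apply Theorem \ref{def} to $\{z\neq 0\}$.

Let $X=\{2\}$, so that $F=5$. Here we use the pencil of affine plane curves
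$$x^4(x-1)+y(y-1)^2+cxy=0.$$
Its base points are $P=(0,1)$, $Q=(0,0)$ and $A=(1,0)$, and they are smooth points when $c\neq0$. A general member is therefore smooth. Its completion has genus $4$ and a single point $O$ at infinity, with $K\sim 6O$ and
$$(x)=2P+Q-3O,\qquad (y)=4Q+A-5O.$$
The basis $1,y-1,x,x^2$ of $H^0(6O)$ has orders $0,1,2,4$ at $P$, so $H(P)=H$. Since $y,x,x^2$ vanish at $Q$, we have $X(Q)=\{2\}$. The function $y/x^2$ gives $4P\sim 2Q+B$ with $B=A+O$. The differentials corresponding to $y$ and $x+y-1$ give $Y(B)=\{1,2\}$. Hence all $n\geqq 7$ are good.
\end{proof}

\begin{proposition}\label{r2}
If $r=2$, then $\tH$ is of double covering type.
\end{proposition}

\begin{proof}
Let $w$ be a rational function on $S$ with divisor $\ell_P+\ell'_P-L$. Its level curves are cut by the planes containing the tangent line of $L$ at $P$. Let $Q=Q_1+Q_2$, where $Q_1,Q_2$ are distinct points of $C\setminus L$. Then $F\in X(Q)$. We have $3\in Y(Q)$ exactly when $w(Q_1)=w(Q_2)$. We have $1\in X(Q)$ exactly when $P,Q_1,Q_2$ lie on a line, and such a line is contained in $S$. Therefore
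\begin{equation}\label{pos}
X(Q)=\begin{cases}
\{1,F\}&\text{if } Q_1,Q_2\in\ell'_P,\\
\{2,F\}&\text{if } w(Q_1)=w(Q_2)\neq 0,\\
\{3,F\}&\text{if } w(Q_1)\neq w(Q_2).
\end{cases}
\end{equation}

Let $n=5$. Put $M=R$ if $F=6$, and $M=P$ if $F=7$. Let $L'$ be a general plane section through $M$. The function $w|_{L'}$ is non-constant, and it has degree $2$ if $M=R$. Let $Q$ consist of two general points of $L'$ if $X=\{3,F\}$, and let it be a general fibre of $w|_{L'}$ if $X=\{2,6\}$. Let $B$ be a general point of $L'$. Lemma \ref{glue} gives a curve with $C\cdot L=5P+M$ and $C\cdot L'=M+2Q+B$. Then $5P\sim 2Q+B$, and the type is correct by (\ref{pos}).

Let $X=\{i,7\}$ and $n\geqq 9$. Fix a general $C\in U''$. Let $T\subset C^2$ be a neighbourhood of a pair with $Q_1+Q_2=C\cdot\ell'_P-P$, and put $z=(w(Q_1),w(Q_2))$. This pair is the only point with $z=0$, and there
$$|9P-2Q|=|2g^1_3-P|=(C\cdot\ell_P-P)+g^1_3.$$
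A general member is reduced and does not contain $P$. So $\dim W_9^0=1=\delta_9$, and Theorem \ref{def} with (\ref{pos}) gives $i=1,2,3$.

Let $X=\{i,F\}$ with $F\leqq 6$ and $n\geqq 7$. Let $T$ parametrize $(C,Q_1,Q_2)$ with $C\in U$, and put $z=(z_0,w(Q_1),w(Q_2))$. We work near a general $C\in U'_R$ with $Q=C\cdot\ell'_P-P$. Where $z=0$, we have $Q\sim 4P+R-g^1_3$, so the relation $7P\sim 2Q+B$ reads
$$P+2R+B\sim 2g^1_3,\quad\text{that is,}\quad P+2R+B=C\cdot\ell_P+C\cdot\ell_R.$$
This has a solution $B\geqq0$ exactly when $C\in U'_R$, and the solution is unique. For a general such $C$ it is reduced and does not contain $P$, by Lemma \ref{tang}. Thus $W_7^0$ is non-empty, of dimension at most $\dim U-2=\delta_7$. Apply Theorem \ref{def}, combining the three conditions in (\ref{pos}) with $z_0=0$ or $z_0\neq 0$.

Finally let $X=\{2,3\}$, so that $F=5$. For this case we choose $S$ and $L$ anew. On an elliptic curve $Z$ take distinct points $P,Q_1,Q_2,M$ such that $Q=Q_1+Q_2$ satisfies $2Q\not\sim 2P+2M$. Embed $Z$ in $\PP^3$ by $\Pi=P+Q+M$. A general quadric $S\supset Z$ is smooth and meets the plane of $\Pi$ in a smooth conic $L$. On $S$, the curves $L$ and $Z$ cross transversally at the four points of $\Pi$. Let $B$ be a general member of the system $|3\Pi-P-4Q|$ of degree $3$ on $Z$. Lemma \ref{glue}, with exceptional node $M$, gives a curve with
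$$C\cdot L=4P+Q,\qquad C\cdot Z=P+4Q+B.$$
Since $Z\sim 2L$, we obtain $7P\sim 2Q+B$ on $C$. The only plane containing $P+Q$ is that of $L$, so $Y(Q)=\{1,5\}$ as required. The three points of $B$ span a plane. It misses $P$, since $B+P\sim\Pi$ on $Z$ would give $2Q\sim 2P+2M$. Hence $Y(B)=\{1\}$, and all odd $n\geqq 7$ are good.
\end{proof}

\begin{proposition}\label{r3}
If $r=3$, then $\tH$ is of double covering type.
\end{proposition}

\begin{proof}
We use residual families near $(N_1,N_2,N_3)=(P,P,N)$, on a curve as in the last assertion of Lemma \ref{tang}. This point belongs to $T$, because $N\notin L$ gives $h^0(K-3P-N)=0$. By Remark \ref{res}, $Y(Q)$ is $\{1\}$, $\{2\}$ or $\{3\}$ according as none, one or both of $\tau(N_1),\tau(N_2)$ vanish. So it suffices to verify the hypothesis of Theorem \ref{def} in the following two situations.

For $F=7$ take the residual family over $U''$, with $z=(\tau(N_1),\tau(N_2))$. Where $z=0$, the relation $9P\sim 2Q+B$ reads $B\sim P+2N_3$. As $B$ must not contain $P$, it has a solution exactly when $P+2N_3$ is cut by $\ell_P$ or $\ell'_P$. Then $B$ moves in a base point free pencil. By Lemma \ref{tang}, $W_9^0$ is non-empty, of dimension at most $(\dim U''-1)+1=\delta_9$.

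For $F=6$ and $F=5$ take the residual family over $U$, with $z=(z_0,\tau(N_1),\tau(N_2))$. Where $z=0$, the relation $7P\sim 2Q+B$ reads $2R+B\sim P+2N_3$. On $W_7^0$ these two divisors are distinct, so they are cut by lines of one ruling. Up to interchanging the rulings, this means
$$C\cdot\ell_R=2R+B,\qquad C\cdot\ell_P=P+2N_3.$$
By Lemma \ref{tang} such curves exist and have codimension at least $2$ in $U'$. They determine $B$ and $N_3$. So $W_7^0$ is non-empty, of dimension at most $\dim U-3=\delta_7$.
\end{proof}

Propositions \ref{easy}, \ref{r1}, \ref{r2} and \ref{r3} give the following.

\begin{theorem}\label{t4}
If $H$ is $\la 4,5,6\ra$, $\la 4,5,7\ra$ or $\la 4,6,7,9\ra$ and $g(\tH)\geqq 8$, then $\tH$ is of double covering type.
\end{theorem}

\section{Numerical semigroups $\tH$ with $d_2(\tH)=\la 5,6,7,8,9\ra$}

Here every subset $X$ of $\{1,2,3,4\}$ gives a type. Put $j=5$ if $r=1,2$, and $j=7$ if $r=3$. Then $n\geqq j$. Put $b=j-2r$. On a hyperelliptic curve we write $P'$ for the conjugate of $P$.

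\begin{lemma}\label{hyp}
Consider the data $(C,P,B)$ in which $C$ is hyperelliptic of genus $4$, $P\neq P'$, the divisor $B\geqq0$ is reduced and contains neither $P$ nor $P'$, and $jP\sim 2rP'+B$. Such data exist, and they depend on at most $b+4$ moduli.
\end{lemma}

\begin{proof}
Write $C$ as $y^2=\Phi(x)$ with $\deg\Phi=10$, placing $P$ and $P'$ at infinity. A function with divisor $2rP'+B-jP$ has the form $u(x)+v(x)y$, where
$$u^2-v^2\Phi=\beta,\qquad \deg u=j,\quad\deg v=j-5,\quad\deg\beta=b.$$
After rescaling the function and $y$, we may assume that $\beta$ and $v$ are monic. If $j=5$, then $(u,v,\beta)$ has $b+6$ parameters. If $j=7$, then $\beta$ is linear. It is prime to $v$, since a common root would be a double root of $\beta$. So $u^2\equiv\beta\pmod{v^2}$ has finitely many solutions modulo $v^2$, and there are $4+2+1=b+6$ parameters again. Affine changes of $x$ account for two of them. This proves the bound.

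For existence, choose coprime square-free $\beta$ and $v$, and choose $u$ of degree $j$ with $u^2\equiv\beta\pmod{v^2}$. Put
$$\Phi_c=\bigl((u+cv^2)^2-\beta\bigr)/v^2=\Phi_0+2uc+v^2c^2.$$
As a quadratic in $c$ this has coprime coefficients and discriminant $4\beta\neq0$. It is therefore square-free in $k[x,c]$, and so square-free in $k[x]$ for a general value of $c$. On $y^2=\Phi_c(x)$, the function $u+cv^2+vy$ has norm $\beta$ and a pole of order $j$ at one point $P$ at infinity. Hence it has the required divisor.
\end{proof}

\begin{theorem}\label{tord}
If $H=\la 5,6,7,8,9\ra$ and $g(\tH)\geqq 8$, then $\tH$ is of double covering type.
\end{theorem}

\begin{proof}
We start at data given by Lemma \ref{hyp}, with $Q=rP'$. If $r\leqq 2$, let $U$ be an irreducible neighbourhood of $(C,P)$ in the moduli space of pointed curves of genus $4$ with a level $3$ structure; then $\dim U=10$. If $r=3$, take instead a component of the hyperelliptic locus through this point; then $\dim U=8$. After shrinking $U$, there is a basis $\omega_1,\ldots,\omega_4$ of the relative differentials with $\mathrm{ord}_P\,\omega_i=i-1$ on every fibre.

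Let $T$ be a neighbourhood of $(C,P,rP')$ in the $r$-th relative symmetric product over $U$. At this point $H^0(K-Q)=H^0(K-rP)$. So on $T$ the space $H^0(K-Q)$ has a unique basis of the form
$$\omega_l+\sum_{i\leqq r}z_{il}\,\omega_i\qquad(r<l\leqq 4).$$
This defines a morphism $z$ from $T$ to a chart $\mathbb A^{r(4-r)}$ of a Grassmannian. Prescribing $Y(Q)$ amounts to prescribing the Schubert cell containing $z$. The origin is the zero-dimensional cell, and it lies in the closure of every cell.

If $z=0$, then $h^0(K-Q-rP)=4-r$, and so $h^0(Q+rP)=r+1$. The curve is then hyperelliptic, by Clifford's theorem if $r\leqq 2$ and by the choice of $U$ if $r=3$. It follows that $Q+rP\sim r(P+P')$, whence $Q=rP'$. By Lemma \ref{hyp}, the dimension of $W_j^0$ at the starting point is at most $b+4$. For each of $r=1,2,3$ we have
$$\delta_j=\dim U+r+b-4-r(4-r)=b+4.$$
Theorem \ref{def} now gives every $X$ with $\#X=r$ and every $n\geqq j$.
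\end{proof}

This completes the proof of Main Theorem.

\section{Numerical semigroups $\tH$ with $g(d_2(\tH))=5$}

Call a type {\it realizable} if it is the type of a triple. We write $Y=G\setminus X$.

\begin{lemma}\label{dual}
Let $(H,X)$ be a type with $Y\neq\emptyset$, and let $e=\max Y$. Put $Y^*=\{e-l\mid l\in H\cup X,\ l<e\}$.\\
{\rm i)} If $(H,X)$ is realizable, so is $(H,X\cup\{e\})$.\\
{\rm ii)} The pair $(H,G\setminus Y^*)$ is a type, and $\#Y+\#Y^*=e+1$. It is realizable if and only if $(H,X)$ is.
\end{lemma}

\begin{proof}
For i), add a general point to $Q$. In ii), the numerical assertions and the equality $Y^{**}=Y$ follow from the definition. Let $Y(Q)=Y$, and take a differential $\omega$ with divisor $Q+(e-1)P+Q^*$, where $Q^*\geqq0$ does not contain $P$. By the maximality of $e$ we have $h^0(Q^*)=1$. The differentials vanishing on $Q^*$ are the $f\omega$ with $f\in H^0(Q+(e-1)P)$. Hence $Y(Q^*)=Y^*$ by (\ref{jump}).
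\end{proof}

\begin{proposition}\label{types}
The only non-realizable type with $g=5$ is $(\la 4,6,9,11\ra,\{2\})$.
\end{proposition}

\begin{proof}
A triple of this type would have $Y(Q)=\{1,3,5,7\}$. Then $|K-Q-2P|$ would be a net of degree $5$ with orders $0,2,4$ at $P$. The curve is not hyperelliptic, in view of $H(P)$. So by Clifford's theorem the net has no base point, and it maps $C$ birationally onto a plane quintic. The branch at $P$ has $\delta$-invariant at least $2$. This gives $g\leqq 4$, a contradiction. Note that $Y^*=Y$ for this type.

We now realize all other types. Every $H$ of genus $5$ occurs on a curve below, or is $\la 2,11\ra$. Starting from $Q=0$, Lemma \ref{dual} i) realizes the types in which $X$ consists of the $r$ largest gaps. These include all types with $H=\la 2,11\ra$. By Lemma \ref{dual} ii) we may assume $\max Y\leqq 2\#Y-1$. If $r\geqq3$, this leaves
\begin{equation}\label{two}
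Y=\{1,3\}\ \text{ or }\ Y=\{2,3\},\qquad\text{with } G\supset\{1,2,3\}.
\end{equation}
If $r\leqq 2$, we may also omit $\{i,F\}$ whenever $\{i\}$ is realized. What remains is the following list.
$$
\begin{array}{c|l||c|l}
G&X&G&X\\ \hline
1,2,4,5,8&\{4\}&1,2,3,4,9&\{1,9\},\{2,9\},\{3,9\}\\
1,2,4,5,7&\{5\},\{4,7\}&1,2,3,4,8&\{4\},\{1,8\},\{2,8\},\{3,8\}\\
1,2,3,6,7&\{6\}&1,2,3,4,7&\{3\},\{4\},\{1,7\},\{2,7\}\\
1,2,3,5,9&\{2,9\},\{3,9\}&1,2,3,4,6&\{2\},\{3\},\{4\},\{1,6\}\\
1,2,3,5,7&\{5\},\{2,7\},\{3,7\}&1,2,3,4,5&\{i\},\{i,j\}\ \ (i,j\leqq 4)\\
1,2,3,5,6&\{3\},\{5\},\{2,6\}&&
\end{array}
$$

{\it Trigonal curves.} Blow up the projective $(x,y)$-plane at the point at infinity of the vertical lines. Let $E$ be the exceptional curve and $h$ the class of a line. A smooth member $C$ of $|5h-2E|$ has genus $5$, and its canonical system is spanned by $1,x,x^2,y,xy$. In the coordinates $x$ and $v=1/y$ along $E$, it is spanned by $1,x,v,xv,x^2v$. Let $\phi$ and $\ell$ be the proper transforms of $x=0$ and $y=0$. Let $\sigma$ be $\ell$ or $E$, and put $P=\phi\cap\sigma$. If $\min\{i,j\}=1$, Lemma \ref{glue} gives a curve with
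$$C\cdot\phi=iP+A_1+\cdots+A_{3-i},\qquad C\cdot\sigma=jP+R_1+R_2+\cdots,$$
where the points $A_\nu\in\phi$ and $R_\nu\in\sigma$ are general. The second divisor has degree $5$ if $\sigma=\ell$, and degree $2$ if $\sigma=E$. At $P$, the function $x$ has order $i$, and $y$ (respectively $v$) has order $j$. The orders of the five monomials, and of their combinations vanishing on $Q$, give the following table.
$$
\begin{array}{c|c|c|l}
\sigma&(i,j)&G&Q\mapsto X(Q)\\ \hline
\ell&(1,3)&1,2,3,4,5&R_1\mapsto\{3\},\ A_1\mapsto\{4\},\ A_1+R_1\mapsto\{3,4\},\\
&&&R_1+R_2\mapsto\{2,3\},\ A_1+A_2\mapsto\{1,4\}\\
\ell&(1,4)&1,2,3,5,6&R_1\mapsto\{3\},\ A_1\mapsto\{5\}\\
\ell&(1,5)&1,2,3,6,7&A_1\mapsto\{6\}\\
\ell&(2,1)&1,2,3,4,5&A_1\mapsto\{2\}\\
\ell&(3,1)&1,2,4,5,7&R_1+R_2\mapsto\{4,7\},\ \text{a point of }C\cap E\mapsto\{5\}\\
E&(1,2)&1,2,3,4,5&A_1+A_2\mapsto\{1,3\}\\
E&(2,1)&1,2,3,4,6&A_1\mapsto\{2\},\ R_1\mapsto\{3\}\\
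E&(3,1)&1,2,4,5,8&R_1\mapsto\{4\}
\end{array}
$$
For example, if $\sigma=\ell$, the forms vanishing at $A_1$ are spanned by $y-y(A_1),x,x^2,xy$. Only the order $j$ is lost, so $X(A_1)=\{j+1\}$.

Next let $\Gamma\in|2h-E|$ be the conic $y=x^2$, let $P=(0,0)$, and let $6\leqq F\leqq 9$. By Lemma \ref{glue}, take a general $C$ for which $C\cdot\Gamma$ is $(F-1)P$ plus $9-F$ general points. The basis $1,x,y,xy,y-x^2$ shows that $G=\{1,2,3,4,F\}$. If $F\leqq 8$, a point of $C\cap\Gamma$ other than $P$ gives $X=\{4\}$. Write $C\cdot\phi=P+A_1+A_2$ and $C\cdot\ell=2P+R_1+R_2+R_3$. The forms vanishing on $A_1+A_2$, on $R_1+R_2$ and on $A_1+R_1$ have orders $\{1,2,3\}$, $\{0,2,3\}$ and $\{0,1,3\}$ at $P$. This gives $X=\{1,F\},\{2,F\},\{3,F\}$.

On those of the above curves for which $P=(0,0)$ and $x$ is a local parameter, let $Q$ consist of three points other than $P$ on a general line $y=cx$. The forms vanishing on $Q$ are spanned by $y-cx$ and $x(y-cx)$. So $Y(Q)=\{2,3\}$. This realizes the second case of (\ref{two}), except for $G=\{1,2,3,5,9\}$ and $\{1,2,3,5,7\}$.

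{\it Cyclic covers of degree four.} For $\epsilon=1,3$ and distinct $a_i$, consider the curve of genus $5$
$$u^4=(x-a_1)(x-a_2)(x-a_3)^\epsilon(x-a_4)^2(x-a_5)^2.$$
Let $P$ be the point at infinity and $A_i$ the reduced fibre over $a_i$. Then $\deg A_i=1$ for $i\leqq3$, and $\deg A_i=2$ for $i=4,5$. The function field contains a square root $y$ of $(x-a_1)(x-a_2)(x-a_3)$, and
$$(u)=A_1+A_2+\epsilon A_3+A_4+A_5-(6+\epsilon)P,\qquad (y)=2(A_1+A_2+A_3)-6P.$$
For $\epsilon=1$ the functions $x,y,u$ show that $H=\la4,6,7\ra$. For $\epsilon=3$ the functions $x,y,u,uy/(x-a_3)$ show that $H=\la4,6,9,11\ra$. If some function has polar divisor $lP+Q$, then $X(Q)\supseteq(l+H)\cap G$ by (\ref{jump}). Since $\#X(Q)\leqq\deg Q$, we obtain the following triples.
$$
\begin{array}{c|l|l|l}
\epsilon&\text{function}&Q&X(Q)\\ \hline
1&u/(x-a_4)&A_4&\{3,9\}\\
1&u/y&A_1+A_2+A_3&\{1,5,9\}\\
3&u/(x-a_3)&A_3&\{5\}\\
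3&u/y&A_1+A_2&\{3,7\}\\
3&u/((x-a_3)(x-a_4))&A_3+A_4&\{1,5,7\}
\end{array}
$$
The second and last rows complete the case $Y=\{2,3\}$.

{\it The case $Y=\{1,3\}$.} Take any of the curves above with $G\supset\{1,2,3\}$; it is not hyperelliptic. Let $Q_1,Q_2$ be general points. The member of the net $|K-2P|$ through them is general, so it does not contain $P$. Let $Q=Q_1+Q_2+Q_3$ be contained in it. The system $|K-P|$ has no base point and has prime degree $7$, so it maps $C$ birationally into $\PP^3$. By the trisecant lemma, $|K-P-Q_1-Q_2|$ has no base point. Hence $h^0(Q+P)=1$. So we have a triple with $1,3\in Y(Q)$, as required.

{\it The remaining types.} For $G=\{1,2,3,4,5\}$, the sets $\{1\}$ and $\{1,2\}$ are given by $P'$ and $2P'$ on a hyperelliptic curve with $P\neq P'$.

On the elliptic curve $a^2=w^4-w$ put $O=(0,0)$ and $D=(w)_\infty$. For $\nu\in\{3,5,6,8\}$, a general $\psi\in H^0(4D-\nu O)$ has order exactly $\nu$ at $O$. By Bertini's theorem $1+\psi$ has eight simple zeros. The double cover $y^2=1+\psi$ has genus $5$. Let $P$ and $P_-$ be its points over $O$ with $y=1$ and $y=-1$. The canonical system is spanned by $1,a,w,w^2,y-1$, of orders $0,1,2,4,\nu$ at $P$. The forms vanishing on $2P_-$ are spanned by $y+1,w,w^2$. Thus $G=\{1,2,3,5,\nu+1\}$ and $X(2P_-)=\{2,\nu+1\}$. This gives the entries $\{2,4\}$, $\{2,6\}$, $\{2,7\}$ and $\{2,9\}$ that were still missing.

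Only $X=\{3\}$ for $G=\{1,2,3,4,7\}$ is left. In $\PP(1,1,2,2)$ with coordinates $(w,w',a,y)$, consider
$$a^2-yw'^2+w\psi_1=y(y-a)+w\psi_2=0,$$
where $\psi_1,\psi_2$ are general forms of degree $3$. This complete intersection misses the singular line $w=w'=0$. On $w=0$, $w'=1$ the equations become $y=a^2$ and $a^3(a-1)=0$, so $w$ cuts a divisor $3P+Q$. The curve is smooth at $P$ and $Q$ by the Jacobian criterion, and elsewhere by Bertini's theorem. By adjunction $K=\mathcal O(2)$ and the genus is $5$. In the chart $w'=1$, the basis $1,a,y,w,w^2$ has orders $0,1,2,3,6$ at $P$. The function $w'/w$ has polar divisor $3P+Q$, so $X(Q)=\{3\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
The inequality $g(\tH)\geqq 15$ means $n-2r\geqq 11$. So for any triple of type $(H,X)$ the system $|nP-2Q|$ has no base point, and $n$ is good. By Lemma \ref{crit} and Proposition \ref{types}, $\tH$ fails to be of double covering type exactly when $H=\la4,6,9,11\ra$ and $X=\{2\}$. In that case $\tH=\la 8,12,18,22,n,n+4\ra$. Its genus is $9+(n-1)/2$, which is at least $15$ exactly when $n\geqq 13$.
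\end{proof}

\begin{remark}
In any genus, a realizable type gives a semigroup of double covering type once $g(\tH)\geqq 3g$; this is Theorem 2.7 of \cite{KK}. The bound in that general criterion cannot be lowered even to $3g-1$, so Main Theorem does depend on the geometry of genus four. To see this, let $H=\la 6,7,8,9,10\ra$ and $X=\{1,2,11\}$, so that $g=6$. This type is realized on a smooth plane quintic meeting a smooth conic in $10P$, where the tangent line at $P$ cuts $2P+Q$. Conversely, for any triple of this type, $|2P+Q|$ embeds $C$ as a plane quintic. Then $4P+2Q\sim K\sim 10P$, so $n$ is good if and only if $n-6\in H$. Taking $n=17$, we find that $\la 12,14,16,17,18,19,20,21\ra$, which has genus $17=3g-1$, is not of double covering type.
\end{remark}

\begin{thebibliography}{9}
\bibitem{EH} D. Eisenbud and J. Harris, Existence, decomposition, and limits of certain Weierstrass points, Invent. Math. 87 (1987), 495--515.
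\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Minimal non-Weierstrass semigroups, arXiv:2603.00780.
\bibitem{HK} T. Harui and J. Komeda, Numerical semigroups of genus eight (respectively seven, six) and double coverings of curves of genus three, three papers in Semigroup Forum, 2014--2015.
\bibitem{HKO} T. Harui, J. Komeda and A. Ohbuchi, The Weierstrass semigroups on double covers of genus two curves, Tsukuba J. Math. 38 (2014), 201--206.
\bibitem{KK} S. J. Kim and J. Komeda, Weierstrass semigroups on double covers of genus four curves, arXiv:1310.1543.
\bibitem{K1} J. Komeda, On Weierstrass semigroups of double coverings of genus three curves, Semigroup Forum 83 (2011), 479--488.
\bibitem{K2} J. Komeda, Double coverings of curves and non-Weierstrass semigroups, Comm. Algebra 41 (2013), 312--324.
\bibitem{KO} J. Komeda and A. Ohbuchi, Weierstrass points with first non-gap four on a double covering of a hyperelliptic curve II, Serdica Math. J. 34 (2008), 771--782.
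\end{thebibliography}

\end{document}
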